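\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\T}{\mathbb T}\newcommand{\OO}{\mathcal O}
\newcommand{\poly}{\mathsf{poly}}\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\EqSLP}{\mathsf{EqSLP}}\newcommand{\aff}{\operatorname{aff}}

\title{On the Complexity of the Bounded Skolem Problem\\ in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Bounded Skolem Problem asks whether a linear recurrence sequence (LRS) vanishes at an index below a bound $N$ written in binary. Bacik, Ouaknine and Worrell placed it in $\coRP$ at every fixed order. Their method needs the set of $p$-adic zeros to be finite, which confines it to one unknown.

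We give an algorithm for several unknowns. At every fixed order, deciding whether two LRS satisfy $u_n=w_m$ for some $n,m\le N$ is in $\coRP$, unless both have non-constant polynomial sections, a case that is $\mathsf{NP}$-hard. For any fixed number of unknowns, we find all solutions up to $N$ of a purely exponential equation satisfying a non-degeneracy condition. On inputs of length $s$ this takes time $N^{\varepsilon}s^{O(1)}$ in general, and time $s^{O(\log\log s)}$ if the bases are rational or the Generalised Riemann Hypothesis holds.

The algorithm uses lattice reduction to confine the solutions to algebraic varieties of decreasing dimension. The main step is a bound, uniform in the variety and in the prime, on the degree of the $p$-adic leading term of an exponential polynomial.
\end{abstract}

\section{Introduction}

An integer sequence $\boldsymbol u=\langle u_n\rangle_{n=0}^\infty$ is a \emph{linear recurrence sequence} (LRS) of order at most $d$ if $u_{n+d}=a_{d-1}u_{n+d-1}+\dots+a_0u_n$ for all $n$, where the $a_i$ are integers and $a_0\ne0$. The Skolem Problem asks whether a given LRS has a zero term. It is decidable up to order 4~\cite{MST,Ver} and open from order 5 onwards; see the survey~\cite{Survey}, and~\cite{LOW} for a recent conditional result.

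Two tasks are involved: bounding the index of a zero, and searching the exponentially large range below the bound. Bacik, Ouaknine and Worrell~\cite{BOW} solved the second. For each fixed order, they decide in $\coRP$ whether $u_n=0$ for some $n\le N$, with $N$ in binary.

Many questions about recurrences have more than one index. The most basic is the following.

\begin{problem}[The Bounded Intersection Problem]
Given LRS $\boldsymbol u,\boldsymbol w$ and $N$ in binary, are there $n,m\in\{0,\dots,N\}$ with $u_n=w_m$?
\end{problem}

More generally, an \emph{$r$-LRS} of order at most $d$ is a function
\[
U(n)=\alpha^{\top}A_1^{n_1}\cdots A_r^{n_r}\beta\qquad(n\in\Z^r),
\]
where $A_1,\dots,A_r\in\mathrm{GL}_d(\Q)$ commute and $\alpha,\beta\in\Q^d$.

\begin{problem}[The Bounded Skolem Problem in $r$ variables]\label{prob:r}
Given an $r$-LRS $U$ and $N$ in binary, is there $n\in\{0,\dots,N\}^r$ with $U(n)=0$?
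\end{problem}

This covers exponential Diophantine equations and $S$-unit equations with bounded exponents. The structure of their solution sets is known from the Subspace Theorem~\cite{Lau}, but ineffectively. Effective results need special hypotheses, such as dominant roots~\cite{Mig}, or positive characteristic~\cite{DS}. The bounded problems lie in $\mathsf{NP}^{\mathsf{RP}}$, by guessing the indices. For $r\ge2$ we know of no earlier algorithm for them with a proved running time below a fixed power of $N$.

The method of~\cite{BOW} stops at $r=1$ for a basic reason. It approximates each $p$-adic zero of the sequence, and there are few of these. When $r\geq2$ the $p$-adic zeros form a hypersurface, which can meet about $N^{r-1}$ residue classes modulo a power of $p$ of size $N$.

In this paper we show how to find the integer points on that hypersurface without visiting these classes. Fix $r$ and $d$, and let $s$ be the length of the input.
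\begin{enumerate}
\item The Bounded Intersection Problem is in $\coRP$, provided that one of the two sequences has no section $\langle u_{an+b}\rangle_n$ that is a non-constant polynomial in $n$. Without the proviso it is $\mathsf{NP}$-hard. The case $\boldsymbol w=0$ is the main theorem of~\cite{BOW}. It follows that the unbounded problem is in $\coRP$ for sequences with multiplicatively independent dominant roots.
\item For \emph{tame} $r$-LRS, Problem~\ref{prob:r} is in $\coRP$ when $r=2$. For every $r$ it is solvable in randomised time $N^\varepsilon s^{O(1)}$. The time drops to $s^{O(\log\log s)}$ if the eigenvalues are rational, and for all eigenvalues under the Generalised Riemann Hypothesis (GRH).
\end{enumerate}
Tameness (Definition~\ref{def:tame}) is a non-degeneracy condition on purely exponential sums. It holds for all sums of at most five terms, and for $c_0+c_1a_1^{n_1}+\dots+c_ra_r^{n_r}$ with pairwise multiplicatively independent bases. Our results concern search within a given range. They do not decide the unbounded Skolem Problem at any new order.

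The algorithm finds a polynomial with small integer coefficients that is $p$-adically small wherever $U$ vanishes. Such a polynomial vanishes exactly at all small integer zeros. We restrict to its zero set and repeat. Auxiliary polynomials of this kind go back to Bombieri and Pila~\cite{BP} and, in algorithmic form, to H{\aa}stad~\cite{Has} and Coppersmith~\cite{Cop}. Elkies~\cite{Elk} used lattice reduction to list the rational points of height at most $N$ on a fixed real transcendental arc in time $O(N^\varepsilon)$. For integer points near real curves see Brisebarre and Hanrot~\cite{BrH}, who also describe a heuristic polynomial-time algorithm of Stehl\'e. Primes $p$ with $p-1$ dividing one small number come from primality testing~\cite{APR}, and have been used for exponential equations in~\cite{BH}.

What has to be proved is that the process continues on the varieties it produces, which are outside our control. We show that, on any such variety and for all but a few primes, an exponential polynomial divided by its content is congruent modulo $p$ to a polynomial of \emph{bounded} degree (Proposition~\ref{prop:degree}). This plays the role that the one-variable bound of van der Poorten and Schlickewei~\cite{vdPS} plays in~\cite{BOW}. If the content is very divisible by $p$, we show that the equation is trivial on an affine sublattice (Proposition~\ref{prop:trivial}).

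\section{Preliminaries}

Throughout, $r$ and $d$ are fixed and $N\ge 2$. A \emph{constant} may depend on $r$ and $d$, and on $\varepsilon$ where that is present. We write $\poly$ for a quantity bounded by $s^{O(1)}$. \emph{Size} means bit length.

\subsection{Linear recurrence sequences}

Simultaneous triangularisation gives
\begin{equation}\label{eq:exp}
U(n)=\sum_{i=1}^t P_i(n)\lambda_i^n,\qquad \lambda_i^n:=\lambda_{i1}^{n_1}\cdots\lambda_{ir}^{n_r},\qquad t\le d.
\end{equation}
Here $K$ is the Galois field generated by the eigenvalues, of degree at most $d!$. The $\lambda_i\in(K^\times)^r$ are distinct, and the $P_i\in K[x_1,\dots,x_r]$ are non-zero of degree less than $d$. These data can be computed in polynomial time. We assume $t\geq1$, since otherwise $U=0$. Call $U$ \emph{simple} if each $P_i$ is a constant $a_i$.

For $b\in\Z^r$, write $i\sim_b j$ if $\lambda_i^b/\lambda_j^b$ is a root of unity. Let $\T\subseteq(\overline\Q^\times)^t$ be the Zariski closure of $\{(\lambda_1^n,\dots,\lambda_t^n):n\in\Z^r\}$.

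\begin{definition}\label{def:tame}
A simple $r$-LRS is \emph{tame} if for every non-zero $b\in\Z^r$ at least one of the following holds.
\begin{enumerate}
\item[(T1)] The forms $\sigma_I(y)=\sum_{i\in I}a_iy_i$, for $I$ a class of $\sim_b$, have no common zero on $\T$.
\item[(T2)] At most one class of $\sim_b$ has more than two elements.
\end{enumerate}
\end{definition}

Condition (T1) holds whenever some class is a singleton. We treat tameness as a promise on the input.

A \emph{reduced difference} is a 2-LRS $U(n_1,n_2)=u_{n_1}-w_{n_2}$ with two properties. First, for each of $\boldsymbol u$ and $\boldsymbol w$, the set consisting of $1$ and the characteristic roots has no two distinct elements whose quotient is a root of unity. Second, $\boldsymbol u$ and $\boldsymbol w$ are not both non-constant polynomials.

\subsection{Results from number theory and algorithms}

In (F1) and (F2), $\gamma_1,\dots,\gamma_m$ are non-zero elements of a number field of degree $g$, with logarithmic heights at most $H\geq 1$, and $c$ depends only on $m$ and $g$.
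\begin{enumerate}
\item[(F1)] Let $\gamma=\prod_j\gamma_j^{b_j}\ne1$, with integers $|b_j|\le B$ and $B\ge3$. If the $\gamma_j$ are units at a prime $\mathfrak p$ above $p$, then $v_{\mathfrak p}(\gamma-1)\le cp^gH^m\log B$ (Yu~\cite{Yu}). In any complex embedding, $\log|\gamma-1|\ge-cH^m\log B$ (Matveev~\cite{Mat}).
\item[(F2)] The lattice of multiplicative relations among the $\gamma_j$ has a basis with entries of absolute value at most $cH^{m-1}$ (Masser~\cite{Mas}).
\item[(F3)] Let $f,f_1,f_2,\dots$ be polynomials of degree at most $\delta\geq3$ in $m$ variables, with $f$ vanishing at the common zeros of the $f_i$ over the algebraic closure. Then $f^e=\sum B_if_i$ with $e$ and all $\deg B_i$ at most $\delta^{O(m)}$ (Koll\'ar~\cite{Kol}). For fixed $m$, linear algebra over $K$ therefore finds such an identity in time polynomial in $\delta$ and the size of the data.
\item[(F4)] In a full-rank lattice $\Lambda\subseteq\Z^h$ one can find in polynomial time a non-zero vector of length at most $2^{h/4}(\det\Lambda)^{1/h}$~\cite{LLL}. Integer programming in fixed dimension takes polynomial time~\cite{Len}.
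\item[(F5)] $\EqSLP$, the problem of whether a division-free arithmetic circuit over $\Z$ evaluates to zero, is in $\coRP$~\cite{Sch}.
\end{enumerate}

\subsection{Varieties}

A \emph{variety} $W$ is a closed, absolutely irreducible subvariety of affine $r$-space defined over $\Q$. It is given by the reduced Gr\"obner basis $G$ of its ideal for the degree-lexicographic order. The \emph{standard} monomials, those not divisible by a leading monomial of $G$, form a basis of $\Q[W]$ and of $\C[W]$. Reduction to this basis does not raise degrees. The standard variables are coordinates on the affine hull $\aff W$.

Call $W$ \emph{admissible} if its degree and the size of $G$ are $\poly$ and, when $r\ge3$, the degrees in $G$ are bounded by a constant. Our recursion has depth $r$, so these bounds may grow from one level to the next. For $r\le2$ we are dealing only with points, plane curves and the whole space. We use the following standard facts about an admissible $W$ of dimension $k\ge1$.
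\begin{enumerate}
\item[(V1)] Let $P\in\Z[x]$ be non-zero on $W$, of degree and size $\poly$, and of bounded degree if $r\ge3$. In polynomial time one can compute admissible varieties of dimension less than $k$ that cover the rational points of $W\cap\{P=0\}$. To do so, decompose over $\Q$~\cite{Chi,Dube}, and repeatedly replace any component that is not absolutely irreducible by its singular locus, which contains its rational points.
\item[(V2)] For all primes $p$ not dividing some non-zero integer of size $\poly$, the basis $G$ is $p$-integral and generates a prime ideal modulo $p$. For plane curves this is the effective form of Noether's theorem~\cite{Kal}. In bounded degree, primality is a first-order condition on the coefficients~\cite{vdDS}. By quantifier elimination it is decided, in every characteristic, by which of a fixed finite set of integer polynomials vanish.
\item[(V3)] Let $h(\nu)$ count the standard monomials of degree at most $\nu$. Then
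\[
h(\nu)\ge\nu^k/k!,\qquad h(\nu)-h(\nu-1)\le\Gamma(\nu+1)^{k-1}.
\]
We can take $\Gamma=1$ for the whole space and $\Gamma=\deg W$ for a plane curve. For $r\ge3$ we can take $\Gamma$ constant, since only finitely many leading ideals occur.
\item[(V4)] Minors of the Jacobian of $G$ give derivations $\xi_1,\dots,\xi_k$ of $\Q[W]$ that span the tangent space at a generic point. The polynomials $\xi_j(x_c)$ have degree and size $\poly$, and bounded degree if $r\geq3$.
\end{enumerate}

\subsection{$p$-adic power series on a variety}

Call a prime $p\ge5$ \emph{regular} for $W$ if:
\begin{itemize}
\item $p$ does not divide the discriminant of a fixed monic integer polynomial defining $K$;
\item at all primes above $p$, the $\lambda_{ic}$ are units and the $P_i$ are integral;
\item the $\xi_j(x_c)$ are $p$-integral, and the conclusion of (V2) holds.
\end{itemize}
The product of the other primes has size $\poly$. Regularity can be tested in time polynomial in $s$ and $p$.

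For a regular $p$, let $\OO$ be the valuation ring of a completion of $K$ above $p$. Its valuation $v_p$ takes integer values. Let $q=|\OO/p\OO|$, and let $R$ be the $p$-adic completion of $\OO[x]/(G)$. The elements of $R$ are the series $f=\sum_M f_MM$ over standard monomials, with $f_M\in\OO$ tending to zero. Put
\[
V_\theta(f)=\inf_M\bigl(v_p(f_M)-\theta\deg M\bigr)\quad(\theta\ge0),\qquad v_p(f)=V_0(f).
\]
Reduction modulo $G$ is integral and does not raise degrees, so $V_\theta(fg)\ge V_\theta(f)+V_\theta(g)$. The $\xi_j$ extend to $R$, with $v_p(\xi_jf)\ge v_p(f)$. Evaluation at an integer point of $W$ is a homomorphism $R\to\OO$.

An \emph{exponent} is a linear form $\ell$ in the standard variables with coefficients in $p\OO$. Suppose $v_p(\ell)\ge\tau\ge1$. Since $v_p(j!)\le j/4$, we have $V_{\tau/2}(e^{\pm\ell})\ge0$. Hence multiplication by $e^\ell$ preserves both $v_p$ and $V_{\tau/2}$.

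\subsection{Interpolation of linear recurrence sequences}\label{sec:interp}

Let $L$ be a multiple of $q-1$ of size $\poly$, and let $a\in\{0,\dots,L-1\}^r$. Write $\lambda_{ic}=\omega_{ic}\exp(\log\lambda_{ic})$, where $\omega_{ic}^{q-1}=1$ and $\log\lambda_{ic}\in p\OO$. The series
\[
F_a(x)=\sum_i P_i(x)\,\omega_i^a\exp\Bigl(\sum_c x_c\log\lambda_{ic}\Bigr)
\]
satisfies $F_a(n)=U(n)$ for $n\equiv a\pmod L$. These values are rational, and such $n$ are dense in an open subset of $\Z_p^r$. Thus $F_a$ equals its Galois conjugates, and its coefficients lie in $\Z_p$. Modulo $p^j$ it is a polynomial of degree at most $2j+d$, computable in time polynomial in $s$, $p$ and $j$. From now on we regard $F_a$ as an element of $R$.

In $R$ we have $\sum_cx_c\log\lambda_{ic}=c_i+\ell_i$, with $c_i\in p\OO$ and $\ell_i$ an exponent. Group the indices into classes $I$ according to the value $\ell_I$ of $\ell_i$. Two indices are in the same class exactly when $i\sim_bj$ for all integer vectors $b$ parallel to $\aff W$. So the classes are those of $\sim_b$ for one sufficiently general non-zero such $b$. We obtain
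\begin{equation}\label{eq:classes}
F_a=\sum_IQ_Ie^{\ell_I},\qquad Q_I=\sum_{i\in I}\omega_i^ae^{c_i}P_i .
\end{equation}

Put $\Pi_a=\aff W\cap(a+L\Z^r)$. If $\Pi_a$ is non-empty, it contains a point $n^*$ of size $\poly$. For $n\in\Pi_a$ we have $\lambda_i^n=\omega_i^ae^{c_i}e^{\ell_i(n)}$. In particular
\begin{equation}\label{eq:Q}
Q_I=e^{-\ell_I(n^*)}\sum_{i\in I}\lambda_i^{n^*}P_i ,
\end{equation}
and the first factor is a unit.

\begin{lemma}\label{lem:yu}
There is a bound $Y=p^{d!}\poly$ such that:
\begin{enumerate}
\item $v_p(\ell_I-\ell_J)\le Y$ for distinct classes $I,J$;
\item if $c,c'\in K$ have size $\poly$, then $c\lambda_i^{n^*}+c'\lambda_j^{n^*}$ is zero or has valuation at most $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $i\in I$ and $j\in J$. Some integer vector $b$ of size $\poly$, parallel to $\aff W$, makes $\gamma=\lambda_i^b/\lambda_j^b$ not a root of unity. Then $v_p(\ell_I-\ell_J)\le v_p(\log\gamma)=v_p(\gamma^{q-1}-1)$, and (F1) applies. Item 2 is immediate if $cc'=0$ or $v_p(c)\ne v_p(c')$. Otherwise apply (F1) to $-(c'/c)(\lambda_j/\lambda_i)^{n^*}$.
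\end{proof}

\section{Algorithm and Complexity Analysis}

A \emph{zero cover} of $U$ up to $N$ is a list of cosets of subgroups of $\Z^r$ with two properties. Every zero $n$ of $U$ with $\|n\|_\infty\le N$ lies in a listed coset. On each listed coset, $U$ vanishes either everywhere or nowhere. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $r$ and $d$. Let $U$ be an $r$-LRS of order at most $d$ that is tame or a reduced difference. A zero cover of $U$ up to $N$ can be computed deterministically in time
\begin{enumerate}
\item $s^{O(1)}$, if $r\le2$;
\item $s^{O(\log\log s)}$, if the eigenvalues are rational, or if GRH holds for Dedekind zeta functions;
\item $N^\varepsilon s^{O(1)}$, for any fixed $\varepsilon>0$.
\end{enumerate}
Within the same bounds, the existence of a zero with $\|n\|_\infty\le N$ satisfying given linear inequalities reduces to one instance of $\EqSLP$.
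\end{theorem}

\subsection{Informal outline of the algorithm}

We start with $W$ the whole space. Given $W$, we choose a suitable prime $p$ and treat each residue class $a$ as follows.
\begin{enumerate}
\item Compute $F_a$ on $W$ to high precision.
\item If it vanishes to this precision, output $\Pi_a$.
\item Otherwise divide $F_a$ by its content. Find a small integer polynomial $P$, non-zero on $W$, that is a multiple of the result modulo $p^T$.
\item Continue with the components of $W\cap\{P=0\}$.
\end{enumerate}
Since $P$ is written in standard monomials, the dimension always drops. We must show that Step 2 is justified at moderate precision, and that a small enough $P$ exists in Step 3. Both rest on a lower bound for exponential polynomials on $W$.

\subsection{Proofs of complexity bounds}

Let $W$ be admissible of dimension $k\ge1$.

\begin{lemma}\label{lem:wronskian}
For each constant $\nu$ there is an integer $\kappa(\nu)\geq1$, independent of $W$, and a non-zero integer $\Delta(W,\nu)$, computable in polynomial time, with the following property. Let $p\nmid\Delta(W,\nu)$ be regular and let $1\le m\le d$. Let $Q_1,\dots,Q_m\in R$ be non-zero of degree at most $\nu$, and let $\ell_1,\dots,\ell_m$ be distinct exponents. Then $F=\sum_jQ_je^{\ell_j}$ satisfies
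\[
v_p(F)\le\min_jv_p(Q_j)+\kappa(\nu)\max_{i\ne j}v_p(\ell_i-\ell_j).
\]
\end{lemma}
\begin{proof}
For $m=1$ the maximum is read as $0$ and the claim is clear. Let $m\geq2$, and regard the coefficients of the $Q_j$ and $\ell_j$ as indeterminates. Their number is bounded independently of $W$. For each word $\eta$ of length less than $m$ in $\xi_1,\dots,\xi_k$, write
\[
\eta(Q_je^{\ell_j})=g_{\eta,j}\,e^{\ell_j}.
\]
Expand each $m\times m$ minor of the matrix $(g_{\eta,j})$ in standard monomials, and let $\Phi$ be the set of all resulting coefficients. These are rational polynomials in the indeterminates, of degree at most $m^2$. They can be computed in polynomial time.

\emph{Claim: if the indeterminates take complex values such that the $Q_j$ are non-zero and the $\ell_j$ are distinct, then some $\varphi\in\Phi$ is non-zero.}

We work on the connected manifold of smooth points of $W(\C)$. First, the $e^{\ell_j}$ are linearly independent over $\C(W)$. Otherwise take a shortest relation and divide by one term, to get $1+\sum\rho_je^{\ell_j'}=0$ with $\rho_j\in\C(W)^\times$ and each $\ell_j'$ non-constant. Applying any $\xi_i$ gives a shorter relation, which must be trivial. Hence $d\ell_j'=-d\rho_j/\rho_j$. But $\ell'_j$ has a pole along some divisor of a normal projective model of $W$. There $d\ell_j'$ has a pole of order at least two, while $d\rho_j/\rho_j$ has at most a simple pole. This is a contradiction.

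Thus the functions $f_j=Q_je^{\ell_j}$ are linearly independent over $\C$. Let $S_i$ be the span, over the meromorphic functions, of the rows $(\eta f_1,\dots,\eta f_m)$ with $|\eta|\le i$. If $S_i=S_{i+1}$, then $S_i$ is stable under the derivations, so its reduced echelon basis has constant entries. As $(f_1,\dots,f_m)\in S_i$, independence forces $\dim S_i=m$. The dimension therefore increases from $\dim S_0=1$ until it reaches $m$. So $\dim S_{m-1}=m$, which proves the claim.

Let $\pi$ be any product of one coefficient of each $Q_j$ and one coefficient of each $\ell_i-\ell_j$ with $i<j$. By the claim, $\pi$ vanishes at the common zeros of $\Phi$. So (F3) gives
\begin{equation}\label{eq:null}
\Delta\,\pi^{e}=\sum_{\varphi\in\Phi}B_\varphi\,\varphi ,
\end{equation}
where the $B_\varphi$ have integer coefficients and $\Delta\neq0$ is computable in polynomial time. The exponent $e$ depends only on $r$, $d$ and $\nu$. Take one $\Delta=\Delta(W,\nu)$ for all $m$ and $\pi$.

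Now return to the $p$-adic data. Write $Q_j=p^{b_j}Q_j'$ with $v_p(Q_j')=0$, and specialise the indeterminates to the $Q_j'$ and $\ell_j$. Choose $\pi$ by taking a coefficient of least valuation in each factor. By~\eqref{eq:null}, some minor $\Omega$ has
\[
v_p(\Omega)\le ed^2\max_{i\ne j}v_p(\ell_i-\ell_j).
\]
For every word $\eta$ we have $\sum_jg_{\eta,j}\,p^{b_j}e^{\ell_j}=\eta F$. By Cramer's rule, each $\Omega\,p^{b_j}e^{\ell_j}$ is an $R$-linear combination of the $\eta F$. Hence $v_p(F)\le b_j+v_p(\Omega)$ for every $j$. Take $\kappa(\nu)=ed^2$.
\end{proof}

Define constants by
\[
\mu_1=d,\qquad \kappa_j=\kappa(\mu_j),\qquad \mu_{j+1}=\mu_j+2\kappa_j(2\kappa_j+1)^{d^2},\qquad \mu=\mu_d.
\]
Call a prime \emph{good} for $W$ if it is regular and divides none of the $\Delta(W,\mu_j)$ for $j\le d$. The product of the primes that are not good has size $\poly$. By Chebyshev's estimates, the least good prime above $X$ is $O(X+\poly)$.

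The bound in Lemma~\ref{lem:wronskian} is large when two exponents are $p$-adically close. The next result is insensitive to this.

\begin{proposition}\label{prop:degree}
Let $p$ be good and $1\le m\le d$. Let $F=\sum_{j=1}^mQ_je^{\ell_j}$, where the $Q_j\in R$ are non-zero of degree less than $d$, and the $\ell_j$ are distinct exponents with $v_p(\ell_j)\ge\tau\ge1$. Then
\begin{equation}\label{eq:doubling}
V_{\tau/2}(F)\ge v_p(F)-\mu_m\tau/2 .
\end{equation}
In particular, $\widetilde F=p^{-v_p(F)}F$ satisfies $V_{1/2}(\widetilde F)\ge-\mu/2$, and modulo $p$ it is a non-zero polynomial of degree at most $\mu$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:wronskian}, $v_p(F)$ is finite. Inequality~\eqref{eq:doubling} says that
\[
v_p(F_M)\ge v_p(F)+\tfrac\tau2(\deg M-\mu_m)\quad\text{for all }M.
\]
This is automatic when $\deg M\le\mu_m$. So~\eqref{eq:doubling} for one $\tau$ implies it for all smaller $\tau$.

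We use induction on $m$. Multiplying by $e^{-\ell_1}$, we may assume $\ell_1=0$. This settles $m=1$. For $m\ge2$ we may increase $\tau$ so that $\tau=\min_{i\ne j}v_p(\ell_i-\ell_j)$. Put $\mu'=\mu_{m-1}$, $\kappa=\kappa_{m-1}$ and $\rho=2\kappa+1$.

One of the intervals $(\rho^i\tau,\rho^{i+1}\tau]$ with $0\le i\le d^2$ contains none of the valuations of differences of exponents. Call it $(\tau_1,\tau_2]$. Group the exponents into clusters, two being in the same cluster if their difference has valuation above $\tau_2$. There are at least two clusters. Differences between clusters have valuation at most $\tau_1$. Choose a member $\ell_J$ of each cluster $J$ and write
\[
F=\sum_JG_Je^{\ell_J},\qquad G_J=\sum_{j\in J}Q_je^{\ell_j-\ell_J}.
\]
The induction hypothesis applies to $G_J$ with parameter $\tau_2$. Let $H_J$ be the part of $G_J$ of degree at most $\mu'$. Then
\[
v_p(G_J-H_J)\ge v_p(G_J)+\tau_2/2,\qquad v_p(H_J)=v_p(G_J).
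\]
Let $b=\min_Jv_p(G_J)$. By Lemma~\ref{lem:wronskian},
\[
v_p\Bigl(\sum_JH_Je^{\ell_J}\Bigr)\le b+\kappa\tau_1<b+\tau_2/2 .
\]
The discarded terms have valuation at least $b+\tau_2/2$, so $v_p(F)\le b+\kappa\tau_1$. The induction hypothesis with parameter $\tau$ now gives
\[
V_{\tau/2}(F)\ge\min_JV_{\tau/2}(G_J)\ge b-\mu'\tau/2\ge v_p(F)-\kappa\rho^{d^2}\tau-\mu'\tau/2 .
\]
This is~\eqref{eq:doubling}. The last assertion is the case $\tau=1$.
\end{proof}

We next justify Step 2. This is the only place where the hypothesis on $U$ is used.

\begin{proposition}\label{prop:trivial}
Let $U$ be tame or a reduced difference, and let $p$ be good. There is a bound $E=p^{d!}\poly$ such that, if $v_p(F_a)>E$, then $U$ vanishes everywhere or nowhere on $\Pi_a$.
\end{proposition}
\begin{proof}
We may assume that $\Pi_a$ is non-empty. Apply Lemmas~\ref{lem:wronskian} and~\ref{lem:yu} to the non-zero terms of~\eqref{eq:classes}. If $v_p(F_a)>E$, then
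\begin{equation}\label{eq:small}
v_p(Q_I)>E-\kappa_1Y\quad\text{for every class }I.
\end{equation}
We take $E\ge(\kappa_1+1)Y$. Suppose that a coefficient of $\sum_{i\in I}\lambda_i^{n^*}P_i$, expanded in standard monomials, receives contributions from at most two indices $i$. By~\eqref{eq:Q}, \eqref{eq:small} and Lemma~\ref{lem:yu}, that coefficient is zero.

\emph{Tame sequences.} Choose $b\neq0$ such that the classes are those of $\sim_b$. By~\eqref{eq:Q}, $Q_I$ is a unit times $\sigma_I(y^*)$, where $y^*=(\lambda_i^{n^*})_i\in\T$.

Suppose (T1) holds. The group $\T$ is defined by the binomials attached to a basis of the lattice of relations $\prod_i\lambda_{ic}^{z_i}=1$, $c=1,\dots,r$. This is an intersection of $r$ relation lattices in fixed dimension, so by (F2) the binomials can be taken of degree $\poly$. Adjoin a variable $y_0$ with $y_0y_1\cdots y_t=1$. By (F3), $1$ is a combination of these equations and the $\sigma_I$, with multipliers whose coefficients have size $\poly$. Evaluating at $y^*$, whose coordinates are units, gives $\min_Iv_p(\sigma_I(y^*))\le\poly$. For suitable $E$ this contradicts~\eqref{eq:small}.

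So (T2) holds, and $Q_I=0$ for all classes but at most one. On $\Pi_a$ we then have $U(n)=Q_Ie^{\ell_I(n)}$ for a single class $I$, with $Q_I$ constant.

\emph{Reduced differences.} The bases in~\eqref{eq:exp} are of three kinds: $(\gamma,1)$ with $\gamma\ne1$, whose coefficient depends only on $x_1$; $(1,\delta)$ with $\delta\ne1$, whose coefficient depends only on $x_2$; and possibly $(1,1)$. Since $\boldsymbol u$ and $\boldsymbol w$ are not both non-constant polynomials, some $P_i$ involves at most one variable.

If $\aff W$ were the plane, all classes would be singletons, so that $P_i$ would vanish on $W$. Then $W$ would lie in a line, a contradiction. Hence $W$ is a line, with direction $(b_1,b_2)$ say.

If $b_1b_2\ne0$, then every class has at most two elements. So all $Q_I$ are zero and $U$ vanishes on $\Pi_a$.

If $b_1=0$, then each $(1,\delta)$ would be a singleton class with $Q_I\neq0$, so there is no such base. The coefficients of the positive powers of $x_2$ in the remaining class come from $(1,1)$ alone, so they are zero. Hence $U$ is constant on $\Pi_a$. The case $b_2=0$ is symmetric.
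\end{proof}

We turn to Step 3. A \emph{cut} for $(W,a)$ is a non-zero integer combination of standard monomials that vanishes at every zero $n\in W$ of $U$ with $n\equiv a\pmod L$ and $\|n\|_\infty\le N$.

\begin{lemma}\label{lem:cut}
Let $p$ be good and $F_a\ne0$. Let $D\ge\mu$ and $T\ge1$ be integers such that
\begin{align}
2\,k!\,\mu\Gamma(D+2T)^{k-1}&\le D^k,\label{eq:C1}\\
h(D)+D\log_2N&<\tfrac12T\log_2p.\label{eq:C2}
\end{align}
From $\widetilde F_a\bmod p^T$ one can compute a cut of degree at most $D$, with coefficients of absolute value below $p^T$, in time polynomial in $s$, $D$, $T$ and $\log p$.
\end{lemma}
\begin{proof}
Let $R_0\subseteq R$ be the subring of series with coefficients in $\Z_p$. For $\nu\ge0$, let $B_\nu$ be the image in $R_0/p^TR_0$ of $\{f\in R_0:V_{1/2}(f)\ge-\nu/2\}$. In an element of $B_\nu$, the digit of $p^j$ may be non-zero exactly for the monomials of degree at most $\nu+2j$. Thus
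\[
\log_p|B_\nu|=\sum_{j=0}^{T-1}h(\nu+2j).
\]
Proposition~\ref{prop:degree} gives $\widetilde F_aB_{D-\mu}\subseteq B_D$. By (V2), $R_0/pR_0$ is a domain, and $\widetilde F_a$ is non-zero in it. So multiplication by $\widetilde F_a$ is injective on $R_0/p^TR_0$. By (V3) and~\eqref{eq:C1},
\[
\log_p\bigl[B_D:\widetilde F_aB_{D-\mu}\bigr]
=\sum_{j=0}^{T-1}\bigl(h(D+2j)-h(D+2j-\mu)\bigr)
\le T\mu\Gamma(D+2T)^{k-1}\le\tfrac12Th(D).
\]

Let $\Lambda\subseteq\Z^{h(D)}$ consist of the integer combinations of standard monomials of degree at most $D$ whose image lies in $\widetilde F_aB_{D-\mu}$. Linear algebra modulo $p^T$ gives a basis of $\Lambda$, and $\det\Lambda\le p^{Th(D)/2}$. By (F4) we find a non-zero $P\in\Lambda$ of length at most $2^{h(D)/4}p^{T/2}$. For $\|n\|_\infty\le N$, inequality~\eqref{eq:C2} gives
\[
|P(n)|\le2^{h(D)}p^{T/2}N^D<p^T.
\]
If $n\in W$ is also a zero of $U$ in the class $a$, then $\widetilde F_a(n)=0$, so $p^T$ divides $P(n)$. Hence $P(n)=0$.
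\end{proof}

For Item 2 of the theorem we replace one prime power by many primes. In the next two lemmas $r\ge3$, so $h:=h(\mu)$ is bounded.

\begin{lemma}\label{lem:many}
Let $\mathcal P$ be a set of good primes that split completely in $K$ and satisfy $p-1\mid L$. Suppose that their product $\mathfrak M$ exceeds $2^{h^2}N^{h\mu}$, and that $F_a\ne0$ for each of them. From the polynomials $\widetilde F_a\bmod p$ one can compute, in time polynomial in $\log\mathfrak M$, a cut of degree at most $\mu$ and size $O(\log\mathfrak M)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:degree}, each $\widetilde F_a\bmod p$ is a non-zero vector in $\F_p^h$. The vectors $P\in\Z^h$ that reduce to a scalar multiple of it for every $p\in\mathcal P$ form a lattice of determinant $\mathfrak M^{h-1}$. By (F4) we find a non-zero such $P$ with
\[
|P(n)|\le2^h\mathfrak M^{1-1/h}N^\mu<\mathfrak M\qquad(\|n\|_\infty\le N).
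\]
At a zero $n\in W$ in the class $a$, the value $P(n)$ is divisible by $\mathfrak M$. So it is zero.
\end{proof}

\begin{lemma}\label{lem:L}
If $K=\Q$, or if GRH holds, then some $L\le s^{O(\log\log s)}$ admits a set $\mathcal P$ of good, completely split primes with $p-1\mid L$ and product exceeding $2^{h^2}N^{h\mu}$.
\end{lemma}
\begin{proof}
Let $X$ be $2^{h^2}N^{h\mu}$ times the product of the primes that are not good. Then $\log X\le\poly$. It suffices to find completely split primes with $p-1\mid L$ and product above $X$.

By~\cite[Theorem 3]{APR}, for all large $X$ there is $L\le(\log X)^{O(\log\log\log X)}$ such that the primes with $p-1\mid L$ have product above $X$. This settles $K=\Q$.

Under GRH we use the averaging argument of Prachar on which that theorem rests. Let $L_0$ be the product of the first $m=\lceil C\log_2s\rceil$ primes, so that $L_0=s^{O(\log\log s)}$. Let $x=(sL_0)^{C'}$, where $C$ and $C'$ are large integer constants, and let $g=[K:\Q]$. By~\cite{LO}, in a Galois field of degree $e$ and discriminant $\mathfrak d$, the number of completely split primes up to $x$ is
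\[
\operatorname{Li}(x)/e+O\bigl(\sqrt x\,(e^{-1}\log|\mathfrak d|+\log x)\bigr).
\]
Apply this to $K(\zeta_\delta)$ for $\delta\mid L_0$, where $e\le g\varphi(\delta)$ and $e^{-1}\log|\mathfrak d|\le\poly+\log\delta$. At least $x/(2g\varphi(\delta)\log x)$ primes $p\le x$ split completely in $K$ and are $1$ modulo $\delta$. Summing over the completely split primes $p\le x$, we get
\[
\sum_p\gcd(p-1,L_0)=\sum_{\delta\mid L_0}\varphi(\delta)\,\#\{p:\delta\mid p-1\}\ge\frac{2^mx}{2g\log x}.
\]
Each such $p$ satisfies $p-1\mid L_0j$ for at least $\gcd(p-1,L_0)$ values of $j\le x$. So some $L=L_0j$ serves at least $2^m/(2g\log x)$ primes. For large $C$ this number exceeds $\log_2X$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run the procedure of Section~\ref{sec:code}, starting from the whole space. A variety of dimension zero is a rational point, which is output if it is integral. At a variety $W$ of positive dimension, each class $a$ yields either the coset $\Pi_a$ or a cut. In the second case we continue with the varieties supplied by (V1).

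By Proposition~\ref{prop:trivial}, $U$ vanishes everywhere or nowhere on each output coset. By induction on $\dim W$, every zero on $W$ with $\|n\|_\infty\le N$ lies in an output coset. The recursion has depth at most $r$. It remains to choose the parameters.

\emph{Item 1.} At each $W$, take the least good prime $p>2^{128\mu}$ and $L=q-1$. Both are $\poly$.

If $k=1$, take $D=2\mu\Gamma$, so that~\eqref{eq:C1} holds. Take $T$ to be the least integer satisfying~\eqref{eq:C2}.

If $k=2$, then $W$ is the plane and $\Gamma=1$. Take
\[
D=\max(8\mu,\lceil\log_2N\rceil),\qquad T=\lfloor D^2/(16\mu)\rfloor .
\]
Then $4\mu(D+2T)\le D^2$, which is~\eqref{eq:C1}. Also $h(D)\le D^2$ and $T\ge D^2/(32\mu)$. Hence
\[
h(D)+D\log_2N\le2D^2<\tfrac12T\log_2p,
\]
which is~\eqref{eq:C2}.

In both cases $D$, $T$ and $E$ are $\poly$. Each variety is processed in polynomial time and has polynomially many successors, all admissible.

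For the other two items we may assume $r\geq3$.

\emph{Item 2.} At each $W$, find $L$ as in Lemma~\ref{lem:L} by exhaustive search, and take $\mathcal P$ minimal under inclusion. Then $\log\mathfrak M=O(s+\log L)$. If $v_p(F_a)>E$ for some $p\in\mathcal P$, output $\Pi_a$. Otherwise apply Lemma~\ref{lem:many}. The cuts have bounded degree and size $\poly$, so all varieties are admissible. Since $p\le L+1$, the work at each variety and the number of its successors are polynomial in $s$ and $L$.

\emph{Item 3.} At each $W$, take an integer constant $D\ge2\,k!\,\mu\Gamma(3+8/\varepsilon)^{k-1}$, and let $T=\lceil4D/\varepsilon\rceil$. Then~\eqref{eq:C1} holds. Take the least good prime $p>\max(N^\varepsilon,2^{4h(D)})$ and $L=q-1$. Both terms on the left of~\eqref{eq:C2} are then below $\frac14T\log_2p$. The cuts have bounded degree and size $O(s)$, so all varieties are admissible.

At each variety there are at most $p^{r\,d!}$ classes. For each class we compute with polynomials in $r$ variables whose degree and precision are $p^{d!}\poly$. The total time is therefore $N^{c\varepsilon}s^{O(1)}$, where $c$ depends only on $r$ and $d$. Replace $\varepsilon$ by $\varepsilon/c$.

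Finally, for each output coset, use (F4) to find a point $n$ of the coset that satisfies $\|n\|_\infty\le N$ and the given inequalities, if there is one. After clearing denominators, repeated squaring gives a circuit of size $\poly$ for a non-zero multiple of $U(n)$. The product of these circuits is zero exactly when the required zero exists.
\end{proof}

Testing the circuits one at a time gives the whole set of zeros in the box.

\begin{corollary}\label{cor:int}
At every fixed order, the Bounded Intersection Problem is in $\coRP$ for pairs in which at least one sequence has no non-constant polynomial section. Without this condition it is $\mathsf{NP}$-hard at order 3.
\end{corollary}
\begin{proof}
Let $L_0$ be the least common multiple of the orders of the roots of unity of degree at most $d^2$. Each function $u_{L_0n+a}-w_{L_0m+b}$ with $0\le a,b<L_0$ is a reduced difference of order at most $2d$. Apply Theorem~\ref{thm:main} to each, multiply the circuits, and use (F5).

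Solvability of $an^2+bm=c$ in natural numbers, for positive integers $a,b,c$, is $\mathsf{NP}$-complete~\cite{MA}. It is the instance $u_n=an^2$, $w_m=c-bm$, $N=c$.
\end{proof}

A root is \emph{dominant} if it is simple and strictly larger in modulus than all other characteristic roots. Decidability in the next corollary is due to Mignotte~\cite{Mig}.

\begin{corollary}
At every fixed order, for LRS with multiplicatively independent dominant roots, deciding whether $u_n=w_m$ for some $n,m\in\mathbb N$ is in $\coRP$.
\end{corollary}
\begin{proof}
Let the dominant terms be $a\gamma^n$ and $b\delta^m$. The algebraic integers $\gamma$ and $\delta$ are not roots of unity, so they have modulus above 1. In particular no section is a polynomial. By Corollary~\ref{cor:int}, it suffices to show that $M=\max(n,m)\le2^{\poly}$ for every solution.

By Liouville's inequality, $\log|\gamma|$, $\log|\delta|$ and the relative gaps to the other roots are at least $2^{-\poly}$. So for $n\ge2^{\poly}$ we have $|u_n/(a\gamma^n)-1|\le\exp(-n2^{-\poly})$, and similarly for $\boldsymbol w$. If $u_n=w_m$ and $M$ exceeds a suitable $2^{\poly}$, comparing sizes gives $\min(n,m)\ge M2^{-\poly}$. Hence
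\[
|(a/b)\gamma^n\delta^{-m}-1|\le\exp(-M2^{-\poly}).
\]
If the left side is non-zero, (F1) gives $M\le2^{\poly}$. Otherwise $(1,n,-m)$ generates the relation lattice of $(a/b,\gamma,\delta)$, which has rank one, and (F2) bounds $M$.
\end{proof}

\begin{corollary}
With the number of unknowns and the dimensions fixed, all solutions with exponents at most $N$ in absolute value can be found, as a union of cosets, in the randomised time shown.
\begin{enumerate}
\item Time $s^{O(\log\log s)}$ for $c_1a_1^{n_1}+\dots+c_ra_r^{n_r}=c_0$, with rational $c_i$ and pairwise multiplicatively independent rational $a_i$.
\item Time $s^{O(\log\log s)}$ for rational $S$-unit equations with at most five terms, where the primes in $S$ are part of the input.
\item Polynomial time for $\alpha^\top B^nC^m\beta=0$, where $B,C\in\mathrm{GL}_d(\Q)$ need not commute, their $2d$ eigenvalues are multiplicatively independent, and $\alpha,\beta$ are cyclic for $B^\top,C$ respectively.
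\end{enumerate}
\end{corollary}
\begin{proof}
We check tameness. In Item 1, all classes of $\sim_b$ but at most one are singletons, so (T2) holds. In Item 2, (T2) holds because two classes of size three need six terms.

In Item 3 the maps $X\mapsto BX$ and $X\mapsto XC$ commute, so we have a 2-LRS $\sum c_{ij}\gamma_i^n\delta_j^m$. The matrix $(c_{ij})$ is invertible by cyclicity. If $b_1b_2\ne0$, the classes are singletons. If $b_2=0$, the forms $\sigma_I$ on $\T$ are $y_i\sum_jc_{ij}z_j$ with all $y_i,z_j\ne0$, and these have no common zero. The case $b_1=0$ is symmetric. So (T1) holds.
\end{proof}

\subsection{Pseudocode}\label{sec:code}

The following procedure is called on affine $r$-space. In Items 1 and 3 of Theorem~\ref{thm:main}, the set $\mathcal P$ has one element. In Item 2, $T=1$.

\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\kill
\textbf{procedure} \textsc{Cover}$(W)$\\
\>\textbf{if} $W$ is a point \textbf{then} output it if it is integral, and \textbf{return}\\
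\>choose good primes $\mathcal P$ and parameters $L,D,T$ as in the proof of Theorem~\ref{thm:main}\\
\>\textbf{for all} $a\in\{0,\dots,L-1\}^r$ with $\Pi_a\ne\emptyset$ \textbf{do}\\
\>\>for each $p\in\mathcal P$, compute $F_a$ in standard monomials modulo $p^{E+T}$\\
\>\>\textbf{if} $v_p(F_a)>E$ for some $p\in\mathcal P$ \textbf{then} output $\Pi_a$\\
\>\>\textbf{else}\\
\>\>\>compute a cut $P$ by Lemma~\ref{lem:cut} or Lemma~\ref{lem:many}\\
\>\>\>\textbf{for all} $W'$ given by (V1) for $W\cap\{P=0\}$ \textbf{do} \textsc{Cover}$(W')$
\end{tabbing}

\subsection{An example}

We illustrate one cut, with smaller parameters than the proof prescribes. Let $U(x,y)=2^x-3^y-5$, $N=20000$ and $L=60$. The primes $5,7,11,13,31,61$ all satisfy $p-1\mid60$, and their product is $\mathfrak M=9\,464\,455$.

Consider the class $a=(5,3)$, which contains over $10^5$ points of $\{0,\dots,N\}^2$. Put $X=x-5$, $Z=y-3$ and $q_p(c)=(c^{p-1}-1)/p$. Then
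\[
F_a\equiv-p\bigl(32\,q_p(2)X-27\,q_p(3)Z\bigr)\pmod{p^2}.
\]
The last row of the table gives $\widetilde F_a\bmod p$ up to a scalar.
\[
\begin{array}{c|cccccc}
p&5&7&11&13&31&61\\\hline
q_p(2)\bmod p&3&2&5&3&6&36\\
q_p(3)\bmod p&1&6&0&8&17&13\\
\widetilde F_a\bmod p&X-2Z&X-Z&X&X+Z&X+Z&X-37Z
\end{array}
\]
Lattice reduction finds $P=436X+33Z$, which is a multiple of each entry of that row modulo the corresponding prime. On $\{0,\dots,N\}^2$ we have $|P|\le469\cdot20000<\mathfrak M$. So every solution in this class and range lies on the line $P=0$. The only point of that line with non-negative integer coordinates is $(5,3)$, which is a solution.

\section{Conclusion}

We have shown that bounded search for zeros remains efficient when the $p$-adic zero set has positive dimension. It takes polynomial time for two unknowns, and nearly polynomial time for any fixed number of unknowns when the bases are rational or GRH holds.

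Two restrictions remain. For $k\ge3$ and small $p$, conditions~\eqref{eq:C1} and~\eqref{eq:C2} conflict, because lattice reduction loses a factor exponential in $h(D)$. We do not know whether polynomial time is possible for $r\geq3$.

The second restriction is tameness. In a sum such as $u_n2^m+u'_n3^m+u''_n5^m$, the three coefficients might, for some $n$, be non-zero and yet divisible by high powers of all small primes. Our computations would then say nothing about $m$. Excluding this seems to need effective lower bounds for sums of three or more exponentials. The lack of such bounds is also what keeps the unbounded Skolem Problem open.

\begin{thebibliography}{99}\small
\bibitem{APR} L.~Adleman, C.~Pomerance and R.~Rumely, On distinguishing prime numbers from composite numbers, \emph{Ann. of Math.} 117 (1983).
\bibitem{Survey} P.~Bacik, T.~Karimov, F.~Luca, J.~Nieuwveld, J.~Ouaknine, D.~Purser and J.~Worrell, A survey of the Skolem and Positivity Problems for linear recurrence sequences, preprint, 2026.
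\bibitem{BOW} P.~Bacik, J.~Ouaknine and J.~Worrell, On the complexity of the Skolem Problem at low orders, arXiv preprint, July 2025.
\bibitem{BH} C.~Bert\'ok and L.~Hajdu, A Hasse-type principle for exponential Diophantine equations and its applications, \emph{Math. Comp.} 85 (2016).
\bibitem{BP} E.~Bombieri and J.~Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} 59 (1989).
\bibitem{BrH} N.~Brisebarre and G.~Hanrot, Integer points close to a transcendental curve: an algorithmic approach, arXiv:2606.04858.
\bibitem{Chi} A.~L.~Chistov, Algorithm of polynomial complexity for factoring polynomials and finding the components of varieties in subexponential time, \emph{J. Soviet Math.} 34 (1986).
\bibitem{Cop} D.~Coppersmith, Small solutions to polynomial equations, and low exponent RSA vulnerabilities, \emph{J. Cryptology} 10 (1997).
\bibitem{DS} R.~Dong and D.~Shafrir, Skolem--Mahler--Lech in rings of positive characteristic: a shorter proof and a multi-dimensional generalization, arXiv:2609.03127.
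\bibitem{vdDS} L.~van den Dries and K.~Schmidt, Bounds in the theory of polynomial rings over fields. A nonstandard approach, \emph{Invent. Math.} 76 (1984).
\bibitem{Dube} T.~Dub\'e, The structure of polynomial ideals and Gr\"obner bases, \emph{SIAM J. Comput.} 19 (1990).
\bibitem{Elk} N.~Elkies, Rational points near curves and small nonzero $|x^3-y^2|$ via lattice reduction, \emph{ANTS-IV}, 2000; arXiv:math/0005139.
\bibitem{Has} J.~H{\aa}stad, Solving simultaneous modular equations of low degree, \emph{SIAM J. Comput.} 17 (1988).
\bibitem{Kal} E.~Kaltofen, Effective Noether irreducibility forms and applications, \emph{J. Comput. System Sci.} 50 (1995).
\bibitem{Kol} J.~Koll\'ar, Sharp effective Nullstellensatz, \emph{J. Amer. Math. Soc.} 1 (1988).
\bibitem{LO} J.~Lagarias and A.~Odlyzko, Effective versions of the Chebotarev density theorem, in \emph{Algebraic Number Fields}, Academic Press, 1977.
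\bibitem{Lau} M.~Laurent, \'Equations diophantiennes exponentielles, \emph{Invent. Math.} 78 (1984).
\bibitem{LLL} A.~K.~Lenstra, H.~W.~Lenstra and L.~Lov\'asz, Factoring polynomials with rational coefficients, \emph{Math. Ann.} 261 (1982).
\bibitem{Len} H.~W.~Lenstra, Integer programming with a fixed number of variables, \emph{Math. Oper. Res.} 8 (1983).
\bibitem{LOW} F.~Luca, J.~Ouaknine and J.~Worrell, Conjectural decidability of the Skolem Problem, arXiv:2607.15510.
\bibitem{MA} K.~Manders and L.~Adleman, NP-complete decision problems for binary quadratics, \emph{J. Comput. System Sci.} 16 (1978).
\bibitem{Mas} D.~Masser, Linear relations on algebraic groups, in \emph{New Advances in Transcendence Theory}, Cambridge University Press, 1988.
\bibitem{Mat} E.~M.~Matveev, An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers II, \emph{Izv. Math.} 64 (2000).
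\bibitem{Mig} M.~Mignotte, Intersection des images de certaines suites r\'ecurrentes lin\'eaires, \emph{Theoret. Comput. Sci.} 7 (1978).
\bibitem{MST} M.~Mignotte, T.~N.~Shorey and R.~Tijdeman, The distance between terms of an algebraic recurrence sequence, \emph{J. Reine Angew. Math.} 349 (1984).
\bibitem{vdPS} A.~J.~van der Poorten and H.~P.~Schlickewei, Zeros of recurrence sequences, \emph{Bull. Austral. Math. Soc.} 44 (1991).
\bibitem{Sch} A.~Sch\"onhage, On the power of random access machines, \emph{ICALP}, 1979.
\bibitem{Ver} N.~K.~Vereshchagin, Occurrence of zero in a linear recursive sequence, \emph{Math. Notes} 38 (1985).
\bibitem{Yu} K.~Yu, $p$-adic logarithmic forms and group varieties III, \emph{Forum Math.} 19 (2007).
\end{thebibliography}

\end{document}
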